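\documentclass{article}
\usepackage{amsmath,amssymb,esint}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{esem}[lem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\begin{document}

\title{Elliptic operators with form-bounded coefficients:\\ two-sided kernel estimates and the exact range of $L^p$ generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove two-sided heat kernel estimates for subcritical second order elliptic operators whose lower order coefficients are real and form-bounded, with bounds of arbitrary size. The kernel is comparable to a Gaussian multiplied by the normalized ground states $h$, $h^*$ of the operator and of its adjoint. Nothing is assumed about symmetry, homogeneity or the location of the singularities. The semigroup acts in $L^p$ if and only if $h$ and $h^*$ satisfy reverse H\"older inequalities with exponents $p$ and $p'$. These $p$ form an open interval, on which the semigroup is analytic and has maximal regularity.
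\end{abstract}

\section{Introduction}

The subject of this paper is the operator
\begin{equation}\label{defL}
Lu=\frac1\omega\,{\rm div}\big(\omega\,(A\nabla u+\cc\,u)\big)-\bb\cdot\nabla u-Vu
\end{equation}
in $L^p=L^p(\R^N,\mu)$, where $d\mu=\omega\,dx$. The main case is $\omega=1$, but $\mu$ may be any doubling weight with a Poincar\'e inequality (see the Appendix). The coefficients are real and measurable, $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A|\le\Lambda$. We set $W=|\bb|^2+|\cc|^2+|V|$ and assume that, for some $R\in(0,\infty]$,
\begin{equation}\tag{H1}
\int Wu^2\le\Lambda\int\big(|\nabla u|^2+R^{-2}u^2\big),\qquad u\in C_c^\infty(\R^N).
\end{equation}
The constant $\Lambda$ may be large.

The model for this class is the operator
\begin{equation}\label{model}
|x|^\alpha\Delta+c|x|^{\alpha-2}x\cdot\nabla-b|x|^{\alpha-2}
\end{equation}
studied by Metafune, Okazawa, Sobajima and Spina \cite{MOSS}. Let $D_c=b+(N-2+c)^2/4$ and let $s_1\le s_2$ be the roots of $b+s(N-2+c-s)=0$. For $\alpha<2$ and $D_c>0$ they obtain a positive analytic semigroup in $L^p(\R^N)$ exactly when $s_1<N/p<s_2+2-\alpha$. For $D_c<0$ positive solutions cease to exist, as in \cite{BG}. This complete answer depends on the explicit solutions $|x|^{-s_i}$. We ask what takes its place when only (H1) is known.

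Under (H1) solutions may be unbounded or may vanish, so Harnack's inequality and Aronson's Gaussian bounds \cite{Ar} are false. The semigroup was constructed in \cite{SV}, \cite{LSV}, together with an interval of admissible $p$ computed from the form bounds. That interval is optimal for the class, but need not be the true one for a given operator. Weighted kernel estimates are known for inverse square singularities and related radial ones, or when the ground state is assumed to be well behaved; see \cite{LS}, \cite{MS}, \cite{Gr}, \cite{IKO}, \cite{MNS}. For form-bounded drifts, Gaussian bounds are proved in \cite{KS} under further conditions on ${\rm div}\,\bb$. For general Schr\"odinger operators the closest results known to us are \cite{JMV}, where positive solutions are constructed and shown to be doubling, and \cite{FNV}, where the Green function is bounded above and below by exponential expressions with different constants in the exponents. To our knowledge, matching two-sided bounds for the whole class were not available even for $\Delta-V$.

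The form of $L$ is
\[
\fa(u,v)=\int A\nabla u\cdot\nabla v+(\bb\cdot\nabla u)\,v+u\,\cc\cdot\nabla v+Vuv .
\]
For $\psi\in H^1_{loc}$ let $\fa_\psi$ be the form obtained by expanding $\fa(e^\psi u,e^{-\psi}v)$. Its coefficients are
\[
A,\qquad \bb-A^\top\nabla\psi,\qquad \cc+A\nabla\psi,\qquad V+(\bb-\cc)\cdot\nabla\psi-A\nabla\psi\cdot\nabla\psi .
\]
Our second hypothesis is subcriticality, in a form close to Ancona's weak coercivity \cite{An}.

\medskip
\noindent(H2) {\em For some $\eps>0$, at least one of the following holds.}
\begin{itemize}
\item[(a)] {\em There is $g=e^\phi$, $\phi\in H^1_{loc}$, with $-Lg\ge\eps Wg$, in the sense that $\fa_\phi(1,v)\ge\eps\int Wv$ for $0\le v\in C_c^\infty$.}
\item[(b)] {\em For some $p\in[1,\infty]$ and all $u\in C_c^\infty$,}
\[
\tau_p(u):=\int\frac4{pp'}A\nabla u\cdot\nabla u+2u\Big(\frac\bb p+\frac\cc{p'}\Big)\cdot\nabla u+Vu^2\ \ge\ \eps\int Wu^2 .
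\]
\end{itemize}
For (\ref{model}) with $\alpha=0$ and $N\ge3$, (a) corresponds to $D_c>0$: take $g=|x|^{-(N-2+c)/2}$. Condition (b) is strict dissipativity in one $L^p$ space, as in \cite{LSV}. When $R<\infty$ one may first replace $L$ by $L-\lambda$.

The semigroup is defined by approximation, as in \cite{SV} and \cite{MOSS}. For a large constant $m_0=m_0(\Lambda)$ the forms $\fa^n(u,v)=\fa(u,v)+m_0\int(W-n)^+uv$ generate positive semigroups $T^n$ in $L^2$, which increase with $n$. We set $T(t)f=\lim_nT^n(t)f$ for $f\ge0$. For a positive function $g$ we write
\[
[g]_B=\exp\fint_B\log g,\qquad g_r(x)=\frac{g(x)}{[g]_{B(x,r)}},\qquad
\Gamma_a(t,x,y)=\frac{e^{-a|x-y|^2/t}}{\mu(B(x,\sqrt t))}.
\]

\begin{teo}\label{main}
Assume {\rm (H1)} and {\rm (H2)}. There are positive functions $h,h^*$, with logarithms in $H^1_{loc}$, such that $T(t)h=h$ and $T(t)^\top h^*=h^*$ for all $t>0$. The operator $T(t)$ has a kernel $K$ with respect to $\mu$, and
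\begin{equation}\label{two-sided}
C^{-1}\,\Gamma_C(t,x,y)\ \le\ \frac{K(t,x,y)}{h_{\sqrt t}(x)\,h^*_{\sqrt t}(y)}\ \le\ C\,\Gamma_{1/C}(t,x,y)
\end{equation}
for $0<t<R^2$ and a.e.\ $x,y$. The constant depends only on $N,C_\mu,\Lambda,\eps$. If $R=\infty$, then $h$ and $h^*$ are unique up to constant factors.
\end{teo}

Let $q(g)$ be the supremum of the $q>0$ for which $\fint_B(g/[g]_B)^q$ is bounded over all balls of radius less than $R$.

\begin{teo}\label{mainLp}
Assume {\rm (H1)} and {\rm (H2)} and let $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $\sup_{0<t<R^2}\|T(t)\|_{L^p\to L^p}<\infty$.
\item[(ii)] $p<q(h)$ and $p'<q(h^*)$.
\item[(iii)] $T$ is an analytic $C_0$-semigroup in $L^p$, bounded analytic if $R=\infty$, and its generator has maximal regularity.
\end{itemize}
\end{teo}

Thus the exact range is always an open interval, and $q(h)$, $q(h^*)$ play the role of the roots $s_1,s_2$. Hypothesis (H2) cannot be weakened much. If $T$ is a $C_0$-semigroup in some $L^p$, then both theorems apply to $L$ after a shift and the subtraction of an arbitrarily small multiple of $W$. On the other hand (\ref{two-sided}) can fail when $\eps=0$. We do not describe the domain of the generator in $L^p$, which \cite{MOSS} does for the model.

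The usual route to (\ref{two-sided}) conjugates $L$ by $h$ and then needs Sobolev and Poincar\'e inequalities for the new measure. Without symmetry it also creates a new drift. We keep the measure $\mu$ instead, and run De Giorgi's iteration with the levels $kh$ in place of the constants $k$. The iteration closes as soon as some negative power of $h$ is locally integrable, and the John--Nirenberg inequality provides one. This gives a Harnack inequality for the quotients $u/h$. A minimax argument, modelled on Holland's formula for principal eigenvalues \cite{Ho}, then reduces (H2) to the coercive case. Estimates of the same shape as (\ref{two-sided}) were found by Escauriaza \cite{Es} for operators in nondivergence form.

Section 2 contains preliminary results. Sections 3 and 4 treat coercive forms. Theorem \ref{main} and the negative results are proved in Section 5, and Theorem \ref{mainLp} in Section 6. Section 7 gives examples, among them all form-bounded drifts below the critical size. The Appendix lists the classical theorems we use.

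\bigskip
\noindent{\bf Notation.} Integrals, means, norms and the spaces $H^1$, $H^1_0$, $H^1_{loc}$ refer to $\mu$, and $\|\cdot\|$ is the $L^2$ norm. The transpose $T^\top$ is taken with respect to $\int fg$. Positive operators are extended to nonnegative measurable functions by monotone limits. $MB$ is the ball concentric with $B$ and $M$ times larger. Constants $C$ depend only on the constants in the hypotheses, and $\approx$ denotes equality up to such constants. Since (H1) holds for $MR$ with constant $M^2\Lambda$, anything proved for radii $r<R$ holds for $r<MR$ when $M$ is fixed.

\section{Preliminary results}

By (H1) the form $\fa$ is bounded on $H^1$. We call it {\em quasi-coercive} if $\fa(u,u)\ge\delta\|\nabla u\|^2-\lambda\|u\|^2$ on $H^1$ for some $\delta>0$ and $\lambda\ge0$, and {\em coercive} if $\lambda=0$ is possible. A quasi-coercive form generates an analytic semigroup in $L^2$, which is positive because $\fa(u^+,u^-)=0$; see \cite{Ou}. Young's inequality gives
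\begin{equation}\label{garding}
\fa(u,u)\ge\frac1{2\Lambda}\|\nabla u\|^2-m_0\int Wu^2 .
\end{equation}
This fixes $m_0$ and shows that each $\fa^n$ is quasi-coercive. With $\xi=u\nabla\psi$ we have
\begin{equation}\label{apsi}
\fa_\psi(u,u)=\int A(\nabla u+\xi)\cdot(\nabla u-\xi)+u\,\bb\cdot(\nabla u+\xi)+u\,\cc\cdot(\nabla u-\xi)+Vu^2 .
\end{equation}
Hence $\fa_\psi(u,u)$ is concave in $\psi$, and for $u\in C_c^\infty$
\begin{equation}\label{apsi-upper}
\fa_\psi(u,u)\le-\frac1{2\Lambda}\int|\nabla\psi|^2u^2+C\int\big(|\nabla u|^2+Wu^2\big).
\end{equation}

The next lemma is a version of Moser's logarithmic estimate \cite{Mo}.

\begin{lem}\label{log}
Let $0<\sigma<1$ and let $G(s)$ be $\log(s+\sigma)$ or $\log\frac{s+\sigma}{\sigma(s+1)}$. If $\zeta\ge0$ is Lipschitz with compact support and $u\ge0$ is of class $H^1$ near that support, then
\[
\fa\big(u,\zeta^2G'(u)\big)\le-\frac1{2\Lambda}\int\zeta^2|\nabla G(u)|^2+C\int\big(|\nabla\zeta|^2+R^{-2}\zeta^2\big).
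\]
\end{lem}
\pf In both cases $0\le sG'\le1$, $G'^2\le-G''$ and $s^2|G''|\le1$ for $s\ge0$. Put $S=(-G''(u))^{1/2}|\nabla u|\ge|\nabla G(u)|$. The integrand on the left is at most
\[
-\Lambda^{-1}\zeta^2S^2+2\Lambda\zeta S|\nabla\zeta|+(|\bb|+|\cc|)\zeta^2S+2|\cc|\zeta|\nabla\zeta|+|V|\zeta^2 .
\]
Apply Young's inequality and (H1). \qed

We call $\psi\in H^1_{loc}$ a {\em gauge} if $|\nabla\psi|^2$ satisfies (H1) with some constant. In that case the coefficients of $\fa_\psi$ satisfy (H1) too.

\begin{lem}\label{bmo}
Let $g=e^\psi$, where $\psi$ is a gauge. There is $\gamma\in(0,1)$ such that, for $B=B(x,r)$, $r<R$, $y\in\R^N$ and $r/2\le\rho\le r$,
\begin{equation}\label{JN}
\fint_B\Big(\frac g{[g]_B}\Big)^{\pm\gamma}\le C,\qquad
\Big|\log\frac{[g]_{B(y,\rho)}}{[g]_B}\Big|\le C\Big(1+\frac{|x-y|}r\Big).
\end{equation}
\end{lem}
\pf Testing with a cutoff function gives $\fint_B|\nabla\psi|^2\le Cr^{-2}$. By Poincar\'e's inequality $\psi$ has bounded mean oscillation on these balls, and the first estimate is the John--Nirenberg inequality. The means of $\psi$ on two neighbouring balls of comparable size differ by at most $C$. A chain of such balls gives the second estimate. \qed

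In particular $g_r\approx g/[g]_B$ on $B$ and $g_r\approx g_{2r}$. A change of centre in $[g]_{B(x,r)}$ or in $\mu(B(x,r))$ costs a factor $Ce^{C|x-y|/r}$. Such a factor is absorbed in a Gaussian $e^{-a|x-y|^2/r^2}$ by changing $a$, and we shall do this without comment.

\begin{lem}\label{conj}
Let $\psi$ be a gauge for some finite $R$. If $\fa$ and $\fa_\psi$ are quasi-coercive, their form semigroups $S$ and $S_\psi$ satisfy $S_\psi(t)f=e^{-\psi}S(t)(e^\psi f)$ for all $f\ge0$.
\end{lem}
\pf We use the following fact. Suppose that forms $\fa_j,\fa_\infty$ are bounded on $H^1$ and uniformly quasi-coercive, and that
\begin{equation}\label{formconv}
\fa_j(u,\cdot)\to\fa_\infty(u,\cdot)\quad\hbox{in the norm of }(H^1)',\hbox{ for every }u\in H^1 .
\end{equation}
Then the resolvents converge strongly by the Lax--Milgram estimate, and so do the semigroups by the Trotter--Kato theorem.

If $\psi$ is bounded, multiplication by $e^\psi$ is an isomorphism of $H^1$ and the lemma is clear. In general the forms $\fa_{s\psi}$, $0\le s\le1$, are uniformly quasi-coercive by concavity. We may therefore pass from $\fa$ to $\fa_\psi$ in finitely many steps, and assume that $\psi$ is such a small multiple of the original gauge that the forms $\fa_\chi$ with $|\nabla\chi|\le|\nabla\psi|$ are uniformly quasi-coercive. Let $\psi_j$ be the truncation of $\psi$ at $\pm j$. By dominated convergence $\fa_{\psi_j}\to\fa_\psi$ in the sense of (\ref{formconv}). If $f,g\in L^2$ vanish where $|\psi|>j_0$, then
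\[
\int g\,S_{\psi_j}(t)f=\int e^{-\psi}g\;S(t)(e^\psi f),\qquad j\ge j_0 .
\]
Let $j\to\infty$, and then use monotone convergence in $f$ and $g$. \qed

\section{The coercive case: local estimates}

In this section and the next we assume (H1) and
\begin{equation}\label{coercive}
\fa(u,u)\ge\delta\|\nabla u\|^2,\qquad u\in H^1 .
\end{equation}
Then $\fa^n\to\fa$ in the sense of (\ref{formconv}), so $T$ is the form semigroup of $\fa$. The transposed form satisfies the same assumptions.

For a cutoff function $\zeta$, a direct computation gives
\[
\fa(\zeta v,\zeta v)-\fa(v,\zeta^2v)=\int vA\nabla\zeta\cdot\nabla(\zeta v)-vA(\zeta\nabla v)\cdot\nabla\zeta+\zeta v^2(\bb-\cc)\cdot\nabla\zeta .
\]
Write $\zeta\nabla v=\nabla(\zeta v)-v\nabla\zeta$ and use (H1), (\ref{coercive}) and Young's inequality. We obtain the Caccioppoli inequality
\begin{equation}\label{cacc}
\fa(v,\zeta^2v)\ge\frac\delta2\|\nabla(\zeta v)\|^2-C\int\big(|\nabla\zeta|^2+R^{-2}\zeta^2\big)v^2 .
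\end{equation}

\subsection{Ground states}

A {\em ground state} is a function $h\in H^1_{loc}$, positive a.e., with $\fa(h,v)=0$ for all compactly supported $v\in H^1$. The first three steps below follow the treatment of Schr\"odinger operators in \cite{JMV}. The exponent $\kappa>1$ is that of the Sobolev inequality in the Appendix.

\begin{prop}\label{ground}
Ground states exist. If $h$ is one, then $\log h$ is a gauge, $T(t)h=h$, and
\begin{equation}\label{RH}
\Big(\fint_Bh^{2\kappa}\Big)^{1/2\kappa}\le C\,[h]_B\qquad\hbox{for all balls of radius }r<R .
\end{equation}
\end{prop}
\pf {\bf Step 1.} Let $u\ge0$ be a nonzero weak supersolution in a ball. Lemma \ref{log} bounds $\int\zeta^2|\nabla\log(u+\sigma)|^2$ by $C\int(|\nabla\zeta|^2+R^{-2}\zeta^2)$, uniformly in $\sigma$. By Poincar\'e's inequality $u>0$ a.e., $\log u\in H^1_{loc}$, and the same bound holds for $\log u$. In particular $\log h$ is a gauge.

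{\bf Step 2.} Let $I(\rho)=\big(\mu(B)^{-1}\int_{B(x,\rho)}h^{2\kappa}\big)^{1/2\kappa}$, where $B=B(x,r)$. Apply (\ref{cacc}) with $v=h$ and the Sobolev inequality, and interpolate $L^2$ between $L^\gamma$ and $L^{2\kappa}$. This gives
\[
I(\rho)\le\frac12I(\rho')+C\Big(\frac r{\rho'-\rho}\Big)^C\Big(\fint_{2B}h^\gamma\Big)^{1/\gamma},\qquad r\le\rho<\rho'\le2r .
\]
Iterating in the radii removes the first term on the right, and (\ref{JN}) yields (\ref{RH}). The argument uses the equation only in a fixed multiple of $B$.

{\bf Step 3.} Let $B_j=B(0,j)$. By Lax--Milgram there is $u_j\in H^1_0(B_{j+1})$ with $\fa(u_j,v)=\int_{B_{j+1}\setminus B_j}v$ for all $v\in H^1_0(B_{j+1})$. Testing with $u_j^-$ shows $u_j\ge0$, so $u_j>0$ by Step 1. Normalize so that $[u_j]_{B_1}=1$. On each fixed ball, and for large $j$, Step 1 bounds $\log u_j$ in $H^1$. Step 2 and (\ref{cacc}) then bound $u_j$ in $H^1$. A weak limit point $h$ is a nonnegative solution in $\R^N$, and $\fint_{B_1}h\ge1$ by Jensen's inequality. By Step 1 it is a ground state.

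{\bf Step 4.} By (\ref{JN}), (\ref{RH}) and (\ref{cacc}), the $H^1$ norm of $h$ on $B(x,1)$ grows at most exponentially in $|x|$. So $e^{-\psi}h\in H^1$ for $\psi=M|x|$ with $M$ large. The form $\fa_\psi$ is quasi-coercive, and $\fa_\psi(e^{-\psi}h,v)=0$ for all $v\in H^1$ by density. Its semigroup therefore fixes $e^{-\psi}h$, and Lemma \ref{conj} gives $T(t)h=h$. \qed

We fix ground states $h$ of $\fa$ and $h^*$ of the transposed form.

\subsection{Upper and lower bounds for $u/h$}

A {\em solution} in $I\times B$ is a real function $u\in C^1(I;H^1(B))$ such that $\int u_tv+\fa(u,v)=0$ for all $v\in H^1$ with compact support in $B$. Orbits of $T$ are solutions for positive times. If $u$ is a solution, so is $u-kh$ for every constant $k$. We write $Q_r(t_0,x_0)=(t_0-r^2,t_0]\times B(x_0,r)$.

\begin{prop}\label{sup}
Let $u$ be a solution in $Q_{2r}(t_0,x_0)$, with $r<R$, and let $B=B(x_0,r)$. Then, for every $t\in(t_0-r^2,t_0]$ and a.e.\ $x\in B$,
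\[
u(t,x)\le C\,\frac{h(x)}{[h]_B}\Big(\fint_{Q_{2r}}(u^+)^2\Big)^{1/2}.
\]
\end{prop}
\pf Assume $[h]_B=1$, and let $\langle\cdot\rangle$ denote the mean over $Q_{2r}$. For $k>0$ set
\[
r_j=r(1+2^{-j}),\qquad v_j=\big(u-k(1-2^{-j})h\big)^+,\qquad Y_j=k^{-2}\big\langle v_j^2\,1_{Q_{r_j}}\big\rangle .
\]
Let $\zeta$ equal $1$ on $Q_{r_{j+1}}$ and vanish near the parabolic boundary of $Q_{r_j}$, with $|\zeta_t|+|\nabla\zeta|^2\le C4^jr^{-2}$. Test the equation for $u-k(1-2^{-j-1})h$ with $\zeta^2v_{j+1}$. By (\ref{cacc}), $w=\zeta v_{j+1}$ satisfies
\[
\sup_t\fint_{2B}w^2+r^2\langle|\nabla w|^2\rangle\le C4^jk^2Y_j .
\]
Put $\chi=2-1/\kappa>1$. Since $\fint w^{2\chi}\le(\fint w^{2\kappa})^{1/\kappa}(\fint w^2)^{1-1/\kappa}$, the Sobolev inequality gives $\langle w^{2\chi}\rangle^{1/\chi}\le C4^jk^2Y_j$.

On the set $E=Q_{r_j}\cap\{v_{j+1}>0\}$ we have $v_j\ge2^{-j-1}kh$, so $\langle h^21_E\rangle\le4^{j+1}Y_j$. With $\nu=\gamma/(2+\gamma)$, H\"older's inequality and (\ref{JN}) give
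\[
\langle1_E\rangle\le\langle h^21_E\rangle^\nu\,\langle h^{-\gamma}\rangle^{1-\nu}\le C(4^jY_j)^\nu .
\]
Therefore
\[
Y_{j+1}\le k^{-2}\langle w^{2\chi}\rangle^{1/\chi}\langle1_E\rangle^{1-1/\chi}\le C16^j\,Y_j^{1+\nu(1-1/\chi)} .
\]
It follows that $Y_j\to0$ if $Y_0=k^{-2}\langle(u^+)^2\rangle$ is below a fixed constant. Then $u\le kh$ a.e.\ in $Q_r$, and at every time by continuity. \qed

\begin{prop}\label{inf}
For every $\theta\in(0,1]$ there is $c_\theta\in(0,1)$ with the following property. Let $B$ have radius $r<R$ and let $u\ge0$ be a solution in $[s,s+r^2]\times4B$. If $u(s)\ge kh$ on a subset of $B$ of measure at least $\theta\mu(B)$, then $u(s+r^2)\ge c_\theta kh$ on $2B$.
\end{prop}
\pf Assume $s=0$, $k=1$ and $[h]_B=1$. By (\ref{JN}) there is $a=a(\theta)>0$ such that $u(0)\ge a$ on a set $E\subset B$ with $\mu(E)\ge\theta\mu(B)/2$. Let $\sigma$ be small, $\ell=\log(1/\sigma)$ and
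\[
w=\log\frac{u+\sigma}{\sigma(u+1)} .
\]
Then $0\le w\le\ell$. Moreover $w(0)\ge\ell-\log(1+1/a)$ on $E$, and $w\le\log2$ where $u<\sigma$.

Let $\zeta$ be a radially nonincreasing cutoff function, equal to $1$ on $3B$ and with compact support in $4B$. By Lemma \ref{log},
\[
\frac d{dt}\int\zeta^2w\ge\frac1{2\Lambda}\int\zeta^2|\nabla w|^2-Cr^{-2}\mu(B).
\]
For large $\ell$ this implies
\[
\int\zeta^2w(t)\ge\frac\theta3\,\ell\,\mu(B)\quad(0\le t\le r^2),\qquad
\int_0^{r^2}\!\!\int\zeta^2|\nabla w|^2\le C\ell\,\mu(B).
\]
Put $\eta^2=\theta/(6C_\mu^2)$ and $B'=\{\zeta>\eta\}$, a ball between $3B$ and $4B$. The complement of $B'$ contributes at most $\theta\ell\mu(B)/6$ to $\int\zeta^2w$. So the mean $\bar w(t)$ of $w(t)$ on $B'$ is at least $\eta^2\ell$. By Poincar\'e's inequality,
\[
\int_0^{r^2}\!\!\int_{B'}|w-\bar w|^2\le C\eta^{-2}\ell\,r^2\mu(B).
\]
Where $u<\sigma$ we have $|w-\bar w|\ge\eta^2\ell/2$, if $\ell$ is large. Hence $\{u<\sigma\}$ fills at most a fraction $C\eta^{-6}/\ell$ of $Q=(0,r^2)\times3B$.

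The set $F=\{u<\sigma^2h\}$ lies in $\{u<\sigma\}\cup\{h>1/\sigma\}$. By (\ref{RH}) and H\"older's inequality, $\fint_Qh^21_F\to0$ as $\sigma\to0$, at a rate depending only on $\theta$ and the structural constants. Apply Proposition \ref{sup} to $\sigma^2h-u$ in the cylinders $Q_r(r^2,x)$, $x\in2B$. Since $(\sigma^2h-u)^+\le\sigma^2h1_F$, we get
\[
\sigma^2h-u(r^2)\le C\sigma^2h\Big(\fint_Qh^21_F\Big)^{1/2}\le\frac{\sigma^2}2h\qquad\hbox{on }2B
\]
for a small $\sigma=\sigma(\theta)$. \qed

Applying this $n$ times along a segment, with $\theta=1$, gives for $|x-y|\le n\rho$
\begin{equation}\label{chain}
u(s)\ge kh\ \hbox{ on }B(y,\rho)\quad\Longrightarrow\quad u(s+n\rho^2)\ge c_1^{\,n}kh\ \hbox{ on }B(x,\rho).
\end{equation}
Here $u$ must be a nonnegative solution in the $4\rho$-neighbourhood of the segment.

\begin{teo}\label{harnack}
Let $B=B(x_0,r)$, $r<R$. Every solution $u\ge0$ in $[-r^2,4r^2]\times4B$ satisfies
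\[
\esssup_{[r^2,2r^2]\times B}\ \frac uh\ \le\ C\essinf_{[3r^2,4r^2]\times B}\ \frac uh .
\]
\end{teo}
\pf Write $c_1=2^{-\beta}$. For $0<\sigma\le1$ let $M(\sigma)$ be the essential supremum of $u/h$ on $P_\sigma=[\sigma^2r^2,2r^2]\times(2-\sigma)B$. It is bounded by Proposition \ref{sup}, and we may assume $M(1)>0$. Choose $\sigma$ such that $\sigma^\beta M(\sigma)$ is at least half of its supremum, and put $M=M(\sigma)$, $\rho=\sigma r/4$.

There is $(t_1,y)\in P_\sigma$ such that $\esssup u/h\ge M/2$ on $Q_\rho(t_1,y)$. On $Q_{2\rho}(t_1,y)\subset P_{\sigma/2}$ we have $u/h\le2^{\beta+1}M$. By Proposition \ref{sup} and (\ref{RH}), $u/h\ge M/C$ on a fixed fraction of $Q_{2\rho}(t_1,y)$, hence on a fixed fraction of one of its time slices.

Starting from this slice, apply Proposition \ref{inf} with radii $2\rho,4\rho,\dots$, stopping at the last one not exceeding $r/2$. After the first step there are at most $\log_2(1/\sigma)$ steps, each with $\theta=1$, and the total time is at most $r^2/3$. So $u(s)\ge C^{-1}\sigma^\beta Mh$ on $B(y,r/2)$ for some $s\in(0,7r^2/3]$. For $(t,x)\in[3r^2,4r^2]\times B$, use (\ref{chain}) with $n=64$ and radius $\sqrt{t-s}/8\in[r/10,r/4]$. We obtain $u(t)/h\ge C^{-1}\sigma^\beta M\ge(2C)^{-1}M(1)$ near $x$. \qed

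\section{The coercive case: kernel estimates}

\begin{teo}\label{kernel}
Under {\rm (H1)} and {\rm (\ref{coercive})}, estimate {\rm (\ref{two-sided})} holds for any ground states $h,h^*$. There is $\vartheta>0$ such that the upper bound also holds for $|K(z,x,y)|$ when $|\arg z|\le\vartheta$ and $t=|z|<R^2$.
\end{teo}
\pf {\bf Step 1: off-diagonal bounds in $L^2$.} We use Davies' method \cite{Da}. If $\psi$ is bounded and $|\nabla\psi|\le\rho$, with $\rho\ge1/R$, then
\[
|\fa_\psi(u,u)-\fa(u,u)|\le C\rho\|u\|\big(\|\nabla u\|+\rho\|u\|\big).
\]
This holds also for complex $u$ and the sesquilinear extensions. So $\fa_\psi+C\rho^2$ has its numerical range in a fixed sector of half-angle less than $\pi/2$. Hence $\|e^{-\psi}T(z)e^\psi\|\le e^{C\rho^2|z|}$ for $|\arg z|\le2\vartheta$, with $\vartheta$ small. Let $d={\rm dist}(E,F)$, and take $\psi=-\rho\min\{{\rm dist}(\cdot,F),d\}$ and $\rho=\max\{|z|^{-1/2},d/(2C|z|)\}$. This gives
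\begin{equation}\label{gaffney}
\|1_ET(z)1_F\|_{L^2\to L^2}\le Ce^{-d^2/(C|z|)},\qquad|z|<R^2 .
\end{equation}

{\bf Step 2: upper bound.} Let $|z|=t$, $|\arg z|\le\vartheta$ and $r=\eta\sqrt t$. Here $\eta$ is a fixed constant, so small that for $0\le s\le8r^2$ the point $z-s$ has argument at most $2\vartheta$ in absolute value and modulus in $[t/2,t]$. Let $B=B(x_0,r)$, $B'=B(y_0,r)$ and $e=\exp(-|x_0-y_0|^2/(Ct))$.

Let $g\in L^2$ be supported in $2B$, and let $z'=z-s'$ with $0\le s'\le4r^2$. The real and imaginary parts of $s\mapsto T(z'+s)^\top g$ solve the transposed equation for $-4r^2<s\le0$. Proposition \ref{sup} and (\ref{gaffney}) give
\[
|T(z')^\top g|\le C\,h^*_r\,\mu(B')^{-1/2}\,e\,\|g\|\qquad\hbox{on }B'.
\]
By duality, for $f\in L^2$ supported in $B'$,
\[
\|T(z')f\|_{L^2(2B)}\le C\mu(B')^{-1/2}\,e\int|f|\,h^*_r .
\]
Now apply Proposition \ref{sup} to $s\mapsto T(z+s)f$. We find
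\[
|T(z)f|\le C\,h_r\,\mu(B)^{-1/2}\mu(B')^{-1/2}\,e\int|f|\,h_r^*\qquad\hbox{on }B .
\]
By the Dunford--Pettis theorem $T(z)$ has a kernel, and it satisfies the upper bound.

{\bf Step 3: lower bound near the diagonal.} Let $B=B(y_0,r)$, $r<R$, and normalize $[h]_B=[h^*]_B=1$. Let $0\le f\in L^2$ be supported in $B$, with $k=\fint_Bfh^*>0$, and put $u(t)=T(t)f$. Since $h^*$ is invariant,
\[
\int u(r^2)h^*=k\mu(B).
\]
By Step 2, $u(r^2)h^*\le Ck\,h_rh_r^*\exp(-|x-y_0|^2/(Cr^2))$. By (\ref{RH}), $(h_rh_r^*)^\kappa$ has bounded means on all balls of radius $r$. So there is a fixed $M\ge1$ such that $\int_{MB}u(r^2)h^*\ge k\mu(B)/2$.

On $MB$ we have $u(r^2)\le Ckh$. Let $E=\{x\in MB:u(r^2)\ge akh\}$. Then
\[
\frac12\mu(B)\le a\int_{MB}hh^*+C\int_Ehh^*\le Ca\,\mu(B)+C\mu(B)^{1/\kappa}\mu(E)^{1-1/\kappa}.
\]
For a small fixed $a$, the set $E$ therefore fills a fixed fraction of $MB$. Given $t<R^2$, choose $r$ with $(1+M^2)r^2=t/2$, so that $Mr\ge\sqrt t/2$. Proposition \ref{inf} gives $u(t/2)\ge C^{-1}kh$ on $B(y_0,\sqrt t/2)$.

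{\bf Step 4: chaining.} Given $x_0$, let $n$ be the least integer with $n\ge2+2|x_0-y_0|^2/t$, and put $\rho^2=t/(2n)$. Then $\rho\le\sqrt t/2$ and $|x_0-y_0|\le n\rho$. By (\ref{chain}), $u(t)\ge C^{-1}c_1^{\,n}kh$ on $B(x_0,\rho)$. Since $x_0$ and $f$ are arbitrary,
\[
K(t,x,y)\ge C^{-1}e^{-C|x-y_0|^2/t}\,\frac{h(x)h^*(y)}{[h]_B[h^*]_B\,\mu(B)}\qquad\hbox{for a.e.\ }x\in\R^N,\ y\in B .
\]
By Lemma \ref{bmo} this is the lower bound in (\ref{two-sided}). \qed

\section{The general case}

We now drop (\ref{coercive}). For Lipschitz $u\ge0$ with compact support, set
\[
\Theta(u)=\sup\{\fa_\psi(u,u):\ \psi\in H^1_{loc}\}.
\]
If $\chi_\sigma=\frac\theta2\log(u^2+\sigma)$, then $u\nabla\chi_\sigma\to\theta\nabla u$ boundedly a.e.\ as $\sigma\to0$. In (\ref{apsi}) take first $\psi=\phi+\chi_\sigma$ with $\theta=-1$, and then $\psi=\chi_\sigma$ with $\theta=2/p-1$. In the limit we get
\begin{equation}\label{Theta}
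\Theta(u)\ge\fa_\phi(1,u^2)\quad(\phi\in H^1_{loc}),\qquad\Theta(u)\ge\tau_p(u)\quad(1\le p\le\infty).
\end{equation}
So both alternatives in (H2) imply
\begin{equation}\label{subcritical}
\Theta(u)\ge\eps\int Wu^2\qquad\hbox{for all such }u .
\end{equation}
This is the only consequence of (H2) that we use.

\subsection{Positive results}

In (\ref{subcritical}) the function $\psi$ depends on $u$. We show that one $\psi$ serves for all $u$.

\begin{prop}\label{minimax}
Assume {\rm (H1)} and {\rm (\ref{subcritical})}. There is a gauge $\psi$ such that $\fa_\psi$ is coercive, with constants depending only on $\Lambda$ and $\eps$.
\end{prop}
\pf Choose a sequence $(u_i)$ in $C_c^\infty$ such that every element of $C_c^\infty$ is the $C^1$ limit of a subsequence with uniformly bounded supports. The functionals $F_i(\psi)=\fa_\psi(u_i,u_i)-\eps\int Wu_i^2$ are concave and continuous on $H^1_{loc}$.

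Let $\lambda_1,\dots,\lambda_n\ge0$ and $u=(\sum\lambda_iu_i^2)^{1/2}$. Then $A\nabla u\cdot\nabla u\le\sum\lambda_iA\nabla u_i\cdot\nabla u_i$. All other terms of $\fa_\psi(u,u)$ are linear in $u^2$ and $\nabla(u^2)$. So (\ref{subcritical}) gives
\begin{equation}\label{combination}
\sup_\psi\sum_{i\le n}\lambda_iF_i(\psi)\ge0 .
\end{equation}
The set of $y\in\R^n$ for which some $\psi$ satisfies $y_i\le F_i(\psi)$ for all $i\le n$ is convex and stable under decreasing the coordinates. It contains $(-1/n,\dots,-1/n)$, since a separating hyperplane would have a nonnegative normal and would contradict (\ref{combination}). Hence there is $\psi_n$ with $F_i(\psi_n)\ge-1/n$ for $i\le n$.

By (\ref{apsi-upper}) the gradients $\nabla\psi_n$ are bounded in $L^2_{loc}$. After subtracting constants, a subsequence converges weakly in $H^1_{loc}$ to some $\phi$. Concave continuous functionals are weakly upper semicontinuous, so $F_i(\phi)\ge0$ for all $i$. By density $\fa_\phi(u,u)\ge\eps\int Wu^2$ on $C_c^\infty$, and (\ref{apsi-upper}) shows that $\phi$ is a gauge.

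Finally let $\theta=\eps/(\eps+m_0)$ and $\psi=(1-\theta)\phi$. By concavity and (\ref{garding}),
\[
\fa_\psi(u,u)\ge(1-\theta)\,\fa_\phi(u,u)+\theta\,\fa(u,u)\ge\frac\theta{2\Lambda}\|\nabla u\|^2 .
\]
\qed

\noindent{\sc Proof of Theorem \ref{main}.} Let $\psi$ be as above and let $T_\psi$ be the semigroup of $\fa_\psi$. The forms $(\fa^n)_\psi=\fa_\psi+m_0(W-n)^+$ are uniformly coercive and converge to $\fa_\psi$ in the sense of (\ref{formconv}). By Lemma \ref{conj} their semigroups are $e^{-\psi}T^n(t)e^\psi$. Hence
\begin{equation}\label{similar}
T(t)=e^\psi\,T_\psi(t)\,e^{-\psi}.
\end{equation}
Let $\tilde h,\tilde h^*$ be ground states of $\fa_\psi$ and of its transpose, and put $h=e^\psi\tilde h$, $h^*=e^{-\psi}\tilde h^*$. These functions are invariant, and their logarithms are gauges. Moreover
\[
e^{\psi(x)}\,\tilde h_r(x)\,\tilde h^*_r(y)\,e^{-\psi(y)}=h_r(x)\,h^*_r(y)\,\frac{[e^\psi]_{B(x,r)}}{[e^\psi]_{B(y,r)}} .
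\]
By Lemma \ref{bmo} the last factor is absorbed in the Gaussians. So Theorem \ref{kernel} gives (\ref{two-sided}), together with the upper bound for complex times.

Let $R=\infty$ and $dm=hh^*d\mu=\tilde h\tilde h^*d\mu$. By (\ref{RH}) and Jensen's inequality, $m(B)\approx[h]_B[h^*]_B\,\mu(B)$. Thus $m$ is doubling and (\ref{two-sided}) becomes
\begin{equation}\label{mform}
\frac{e^{-C|x-y|^2/t}}{C\,m(B(x,\sqrt t))}\le\frac{K(t,x,y)}{h(x)h^*(y)}\le\frac{Ce^{-|x-y|^2/(Ct)}}{m(B(x,\sqrt t))}.
\end{equation}
For a large fixed $M$ this implies $K(t,x,y)/h(x)\le CK(Mt,x',y)/h(x')$ for $x,x'\in B(0,\sqrt t)$. Let $g\ge0$ be invariant and finite a.e. Integrating against $g$ and letting $t\to\infty$ gives $\esssup g/h\le C\essinf g/h$. Applied to $g-(\essinf g/h)h$, this shows that $g$ is a multiple of $h$. The same argument applies to $h^*$. \qed

Integrating (\ref{mform}) in time gives matching bounds for the Green function when $R=\infty$:
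\begin{equation}\label{green}
\int_0^\infty K(t,x,y)\,dt\ \approx\ h(x)\,h^*(y)\int_{|x-y|}^\infty\frac{r\,dr}{m(B(x,r))}.
\end{equation}

\subsection{Negative results}

Subcriticality is necessary up to an arbitrarily small perturbation. The proof adapts the logarithmic argument of Cabr\'e and Martel \cite{CM}.

\begin{prop}\label{necessary}
Assume {\rm (H1)}, and suppose that $\|T(t)\|_{L^p\to L^p}\le Me^{\lambda t}$ for some $p\in[1,\infty)$ and $\lambda\ge0$. Then $\Theta(u)\ge-\lambda\|u\|^2$. Consequently $L-\lambda-\eta(W+\lambda)$ satisfies {\rm (\ref{subcritical})} for every $\eta>0$, and Theorems \ref{main} and \ref{mainLp} apply to it (with finite $R$ if $\lambda>0$).
\end{prop}
\pf Fix $n$ and let $w(t)=T^n(t)1_{B(0,1)}$. The form $\fa^n+m_0n$ is coercive and satisfies (H1) for every finite $R$. So $\log w(t)\in L^1_{loc}$ for $t>0$, by Theorem \ref{kernel}. Testing the equation with $\zeta^2/(w+\sigma)$ and using Lemma \ref{log} shows that $\nabla\log w\in L^2((1,t);L^2_{loc})$. We may therefore take $\zeta=u$ and let $\sigma\to0$, which gives
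\[
\int u^2\log w(t)-\int u^2\log w(1)=-\int_1^t(\fa^n)_{\log w(s)}(1,u^2)\,ds .
\]
By (\ref{Theta}) the right side is at least $-(t-1)\big(\Theta(u)+m_0\int(W-n)^+u^2\big)$. Since $T^n\le T$, Jensen's inequality bounds the left side by $\lambda t\|u\|^2$ plus a constant independent of $t$. Divide by $t$, let $t\to\infty$, and then let $n\to\infty$. \qed

The value $\eps=0$ is not enough for (\ref{two-sided}). Let $\omega=1$, $N\ge3$, $h=(1+|x|^2)^{-N/2}$ and $L=\Delta-\Delta h/h$. Then (H1) holds with $R=\infty$, and $h=h^*$ is invariant. The lower bound in (\ref{two-sided}) would give $\fint_Bh^2\le C[h]_B^2$ for $B=B(0,r)$. For large $r$ the two sides are of order $r^{-N}$ and $r^{-2N}$, so it fails.

\section{Generation in $L^p$}

\noindent{\sc Proof of Theorem \ref{mainLp}.} Clearly (iii) implies (i).

{\bf Step 1: (i) implies (ii).} Let $B$ have radius $r<R$ and let $f\ge0$ be supported in $B$. By (\ref{two-sided}),
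\[
T(r^2)f\ge C^{-1}\frac h{[h]_B}\fint_Bf\,\frac{h^*}{[h^*]_B}\qquad\hbox{on }B .
\]
Taking the supremum over $\|f\|_p\le1$, we see that
\[
\Big(\fint_B\big(h/[h]_B\big)^p\Big)^{1/p}\Big(\fint_B\big(h^*/[h^*]_B\big)^{p'}\Big)^{1/p'}
\]
is bounded independently of $B$. Both factors are at least $1$ by Jensen's inequality, so both are bounded. Gehring's lemma, applied to $h^{p/2}$ and $(h^*)^{p'/2}$, and (\ref{JN}) show that they remain bounded for slightly larger exponents. This is (ii).

{\bf Step 2: a maximal inequality.} Assume (ii). For $a>0$ let $S_t$ have the kernel $h_r(x)h^*_r(y)\Gamma_a(t,x,y)$, where $r=\sqrt t<R$. We claim that $f\mapsto\sup_tS_t|f|$ is bounded in $L^p$. The argument is related to Lerner's proof of Muckenhoupt's theorem \cite{Le}.

Choose $1<s<p$ with $s'<q(h^*)$. Let $F=(\mathcal M|f|^s)^{1/s}$, where $\mathcal M$ is the uncentred maximal operator of $\mu$. Covering $\R^N$ by balls of radius $r$ shows that $\int\Gamma_a(t,x,\cdot)(h^*_r)^{s'}$ is bounded. By H\"older's inequality, with $B=B(x,r)$,
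\[
S_t|f|(x)\le C\,\frac{h(x)}{[h]_B}\,\inf_BF .
\]
Now $\fint_Bh^{p-1}\ge[h]_B^{p-1}$ by Jensen's inequality, and $\fint_Bh^p\le C[h]_B^p$ by (ii). With $d\nu=h^pd\mu$ we obtain
\[
S_t|f|(x)\le Ch(x)\,\frac{\int_BFh^{p-1}}{\int_Bh^p}=Ch(x)\,\frac1{\nu(B)}\int_B\frac Fh\,d\nu .
\]
The centred maximal operator of $\nu$ is bounded in $L^p(\nu)$ by Besicovitch's covering theorem. Hence $\|\sup_tS_t|f|\|_p\le C\|F\|_p\le C\|f\|_p$. Exchanging the roles of $h$ and $h^*$ gives the same inequality for $S_t^\top$ in $L^{p'}$.

{\bf Step 3: (ii) implies (iii).} For any finite family $(t_j)$, the map $(f_j)\mapsto(S_{t_j}f_j)$ is bounded on $L^p(\ell^\infty)$ by Step 2 and on $L^p(\ell^1)$ by duality. By interpolation it is bounded on $L^p(\ell^2)$, uniformly in the family. For small $a$ we have $|T(z)f|\le CS_{|z|}|f|$. So the operators $T(z)$, $|\arg z|\le\vartheta$, $|z|<R^2$, form an $\mathcal R$-bounded set in $L^p$.

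Let $f,g$ be bounded functions with bounded supports on which $\psi$ is bounded. By (\ref{similar}), $\int g\,T(z)f$ is holomorphic and tends to $\int gf$ as $z\to0$. Such functions are dense in $L^p$ and in $L^{p'}$. Thus $T$ is analytic and weakly continuous at $0$, hence strongly continuous.

If $R=\infty$, Theorem \ref{weis} gives maximal regularity on the half-line. If $R<\infty$, the identity $T(z)=T(z/n)^n$ shows that $e^{-\lambda z}T(z)$ is $\mathcal R$-bounded on the whole sector for large $\lambda$. Maximal regularity on bounded intervals follows. \qed

\section{Examples}

\begin{esem}{\rm
Let $\omega=1$, $N\ge3$, and let $V$ be a real distribution such that
\[
-\beta\|\nabla u\|^2\le\langle V,u^2\rangle\le\Lambda\|\nabla u\|^2\quad(u\in C_c^\infty),\qquad\beta<1 .
\]
By the theorem of Maz'ya and Verbitsky \cite{MV}, $V={\rm div}\,\mathbf f$ for a real vector field with $\int|\mathbf f|^2u^2\le C\|\nabla u\|^2$. So $\Delta-V$ has the form (\ref{defL}) with $\bb=\cc=-\mathbf f$ and no zero order term. It is coercive, $R=\infty$ and $h=h^*$. Estimates (\ref{mform}) and (\ref{green}) hold with $dm=h^2dx$. The semigroup is bounded in $L^p$, $1<p<\infty$, if and only if $q(h)'<p<q(h)$.

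This includes the many-particle operator $\Delta+a\sum_{i<j}|x_i-x_j|^{-2}$, with $x_i\in\R^d$ and $d\ge3$, for every $a$ below the best constant in the corresponding Hardy inequality. No explicit ground state is needed.}
\end{esem}

\begin{esem}{\rm
Let $\omega=1$ and $L=\Delta-\bb\cdot\nabla$, where $\int|\bb|^2u^2\le\beta\|\nabla u\|^2$ and $\beta<4$. Then $\tau_p(u)\ge\frac2p\big(\frac2{p'}-\sqrt\beta\big)\|\nabla u\|^2$, so (H2) holds with a large finite $p\ge2$.

We check that $h=1$. Testing with $(T^n(t)f-1)^+$, for $0\le f\le1$ in $L^2$, shows that $v=1-T^n(t)1$ takes values in $[0,1]$. Let $\rho=e^{-|x|}$. By Lemma \ref{conj}, $\rho v$ is smooth in $t>0$ with values in $H^1$, and $v_t-Lv=m_0(W-n)^+(1-v)$. Testing with $\rho^2v^{p-1}$ and using the lower bound for $\tau_p(\rho v^{p/2})$ gives
\[
\frac d{dt}\int\rho^2v^p\le C\int\rho^2v^p+C\int(W-n)^+\rho^2,
\]
with $C$ independent of $n$. Since $v(0)=0$, it follows that $v\to0$ as $n\to\infty$. Thus $T(t)1=1$, and by (\ref{mform})
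\[
\frac{h^*(y)\,e^{-C|x-y|^2/t}}{C\int_{B(x,\sqrt t)}h^*}\le K(t,x,y)\le\frac{C\,h^*(y)\,e^{-|x-y|^2/(Ct)}}{\int_{B(x,\sqrt t)}h^*},\qquad t>0 .
\]
No condition on ${\rm div}\,\bb$ is required.}
\end{esem}

\begin{esem}{\rm
Consider (\ref{model}) with $N\ge2$, $\alpha\ne2$ and $D_c\ge0$. Put $\sigma=1-\alpha/2$. Let $s=s_1$ if $\sigma>0$ and $s=s_2$ if $\sigma<0$. The substitution $y=|x|^{\sigma-1}x$, $u(x)=|x|^{-s}v(y)$ turns the operator into $\omega^{-1}{\rm div}(\omega A\nabla v)$, where
\[
\omega=|y|^{d-N},\qquad d=2+\frac{2\sqrt{D_c}}{|\sigma|},\qquad A=I+(\sigma^2-1)\frac{y\otimes y}{|y|^2}.
\]
The weight $\omega$ is admissible \cite{HKM} and $W=0$. Since $d\ge2$, the origin has zero capacity. So $T$ is the limit of the Dirichlet semigroups on annuli, that is, the minimal positive semigroup of \cite{MOSS}.

The space $L^p(dx)$ becomes $L^p(|y|^\beta d\mu)$ with $\beta=(N-ps)/\sigma-d$. Conjugating by $|y|^{\beta/p}$ gives a kernel satisfying (\ref{two-sided}) with $h=|y|^{\beta/p}=1/h^*$. The argument of Section 6 needs only the kernel bounds and (\ref{JN}), so it applies. Condition (ii) reads $-d<\beta<d(p-1)$, that is,
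\[
s_1+\min\{0,2-\alpha\}<\frac Np<s_2+\max\{0,2-\alpha\}.
\]
For $D_c>0$ this is the range of \cite[Theorem 1.1]{MOSS}. For $D_c=0$ the first arXiv version of \cite{MOSS} includes the endpoints. The lower kernel bound shows that they must be excluded for this semigroup.}
\end{esem}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{lem}{0}

The weight $\omega>0$ is locally integrable. For every ball $B$ of radius $r$ and every bounded smooth $u$ on $B$ we assume
\[
\mu(2B)\le C_\mu\,\mu(B),\qquad\int_B\Big|u-\fint_Bu\Big|^2\le C_\mu r^2\int_B|\nabla u|^2 .
\]
These are the $2$-admissible weights of \cite{HKM}. The space $H^1$ is the completion of $C_c^\infty$, and the usual product, chain and truncation rules hold in it.

\begin{teo}[\cite{HKM}, \cite{BB}]
The following hold, with constants depending only on $N$, $C_\mu$ and $H$.
\begin{itemize}
\item[(i)] {\rm(Sobolev)} There is $\kappa>1$ such that $(\fint_B|u|^{2\kappa})^{1/\kappa}\le Cr^2\fint_B|\nabla u|^2$ for $u\in H^1_0(B)$.
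\item[(ii)] {\rm(John--Nirenberg)} If $\fint_{B'}|\psi-\fint_{B'}\psi|\le H$ for all balls $B'\subset10B$, then $\fint_B\exp(\gamma|\psi-\fint_B\psi|)\le C$ for some $\gamma>0$.
\item[(iii)] {\rm(Gehring)} If $w\ge0$ is integrable on $10B$ and $(\fint_{B'}w^2)^{1/2}\le H\fint_{B'}w$ for all balls $B'\subset10B$, then $(\fint_Bw^s)^{1/s}\le C\fint_{10B}w$ for some $s>2$.
\end{itemize}
\end{teo}

A set of operators on $L^p$ is $\mathcal R$-bounded if $\|(\sum|T_jf_j|^2)^{1/2}\|_p\le C\|(\sum|f_j|^2)^{1/2}\|_p$ for all finite families $(T_j)$ taken from it.

\begin{teo}[\cite{We}]\label{weis}
Let $T$ be a bounded analytic $C_0$-semigroup in $L^p$, $1<p<\infty$, with generator $L$. If $\{T(z):|\arg z|\le\vartheta\}$ is $\mathcal R$-bounded for some $\vartheta>0$, then $L$ has maximal regularity: for $1<q<\infty$, the solution of $u'=Lu+f$, $u(0)=0$, satisfies $\|Lu\|_{L^q(0,\infty;L^p)}\le C\|f\|_{L^q(0,\infty;L^p)}$.
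\end{teo}

\end{document}
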